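\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
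\newcommand{\join}{\circledast^{\delta}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Prim}{Prim}

\title{Connectedness and the Type 2 Borsuk-Ulam Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Type 2 Borsuk-Ulam conjecture of Baum-D\k{a}browski-Hajac predicts that joining a free coaction with its structure quantum group never produces a trivial bundle. It is known to fail for tori, and Chirvasitu and Passer raised the problem of deciding for which quantum groups it holds. We solve this problem for all compact groups and all separable coamenable compact quantum groups. The conjecture holds for a compact group if and only if the group is disconnected. It holds for a coamenable quantum group if and only if there is a proper quantum subgroup which is isolated in the sense of operator norms, or equivalently, the kernel of the counit is not connective. When no such subgroup exists, $KK$-theory decides which $\cO_\infty$-stable algebras give counterexamples. More generally, if the reduced algebra is separable and exact, the conjecture fails precisely when a multiple of the regular representation can be deformed in norm to the trivial one. A linear group shows that the subgroup criterion does not extend to this generality.
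\end{abstract}

\section{Introduction}

The sphere $\bS^{n+1}$ with its antipodal action is the join of $\bS^n$ and $\bZ/2\bZ$. The Borsuk-Ulam theorem may therefore be stated as follows.

\begin{theorem}[Borsuk-Ulam]
No continuous map $\bS^n * \bZ/2\bZ \to \bS^n$ is equivariant.
\end{theorem}

For $n=0$, this says only that the circle is connected while $\bZ/2\bZ$ is not. In general, if a compact group $G$ acts freely on a compact space $X$, an equivariant map $X*G\to G$ is a trivialization of the principal bundle $X*G$. Such a map would contract $G$, so it exists only for the trivial group \cite[Theorem 1.5]{DHN}. Both statements have quantum counterparts, in which $X$ becomes a unital $C^*$-algebra $A$ and $X*G$ becomes the equivariant join $A\join H$.

\begin{conjecture}[Baum-D\k{a}browski-Hajac, \cite{BDH}]\label{conj}
Suppose a nontrivial compact quantum group $(H,\Delta)$ coacts freely on a unital $C^*$-algebra $A$.
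\begin{itemize}
\item Type 1: No unital $*$-homomorphism $A\to A\join H$ is equivariant.
\item Type 2: No unital $*$-homomorphism $H\to A\join H$ is equivariant.
\end{itemize}
\end{conjecture}

Neither statement is true for all $H$. Type 1 was recently disproved for torsion-free profinite abelian groups in \cite{CD}. Type 2 was disproved for tori by Chirvasitu and Passer \cite{CPjoin}, who also showed that it holds when $H$ has a nontrivial finite quotient, and when $H=C^*(\bZ^n\rtimes\bZ)$ for a hyperbolic automorphism of $\bZ^n$. They asked whether every connected compact abelian group admits a counterexample \cite[Question 2.8]{CPjoin}. In \cite{CPinv} they gave a sufficient condition in the abelian case, and posed the general problem of classifying the $H$ for which Type 2 fails. Further positive results, under assumptions on $A$, appear in \cite{BDH,DHN}. In particular, \cite{DHN} studies a variant in which $A$ must have a character. We place no restriction on $A$.

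Our purpose is to carry out this classification. Section \ref{se.background} fixes notation and states the results we borrow. In Section \ref{se.homotopy}, we turn the conjecture into a homotopy problem and show that its validity is the same for the reduced and universal completions. If the reduced algebra is separable and exact, we prove that Type 2 fails if and only if a multiple of the regular representation is connected to the trivial one by a norm-continuous path (Theorem \ref{thm.exact}). The main step is a homotopical form of Fell absorption, which rests on the Kirchberg-Phillips uniqueness theorem.

Section \ref{se.connected} contains our main result, Theorem \ref{thm.main}: \emph{a separable coamenable compact quantum group satisfies the Type 2 conjecture if and only if it has a proper isolated quantum subgroup}. Isolated subgroups are a quantum substitute for open subgroups. We show that their absence is equivalent to connectivity of $\ker\eps$ in the sense of Dadarlat and Pennig \cite{DPnil,DPconn}, and an embedding theorem of Gabe \cite{GabeAF} then supplies the required path. It follows that \emph{a nontrivial compact group satisfies the Type 2 conjecture if and only if it is disconnected} (Theorem \ref{thm.classical}, where metrizability is not assumed). This answers the question from \cite{CPjoin}, and it shows that even $SU(2)$ has a counterexample. We also prove that, in the absence of proper isolated subgroups, $KK$-theory classifies unital $*$-homomorphisms from $H$ to $\cO_\infty$-stable algebras up to homotopy. This decides the conjecture for each such algebra separately.

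Finally, Section \ref{se.nonamenable} treats nonamenable discrete groups. All subgroups of right-angled Artin groups give counterexamples. On the other hand, we find a finitely generated linear group which satisfies Type 2 although its dual has no proper isolated subgroup. Thus coamenability cannot be removed from the main theorem.

\section{Background and Notational Conventions}\label{se.background}

Apart from ideals and cones, all $C^*$-algebras are unital and nonzero. A \emph{morphism} is a unital $*$-homomorphism, and $\otimes$ is the minimal tensor product. Paths of morphisms are pointwise norm-continuous, and $\phi\sim\psi$ means that a path connects $\phi$ to $\psi$. A morphism is \emph{full} if the image of each nonzero element generates the codomain as a closed ideal.

Let $(H,\Delta)$ be a compact quantum group, with Haar state $h$. Its dense Hopf $*$-algebra is $\cP$, with counit $\eps$ and antipode $S$. We also write $\eps$ for the morphism $y\mapsto\eps(y)1$ into any algebra. The GNS representation $\lambda$ of $h$, called the \emph{regular representation}, is faithful on $\cP$. The reduced and universal completions of $\cP$ are $H_r=\lambda(H)$ and $H_u$. If they coincide, then $H$ is \emph{coamenable}, and in that case it is nuclear \cite{BMT}.

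Closed quantum subgroups correspond to Hopf $*$-ideals $\cJ\subset\cP$, and the subgroup is \emph{proper} if $\cJ\neq0$. Coamenability passes to closed quantum subgroups \cite[Proposition 2.8]{Patri}.

A coaction $\delta:A\to A\otimes H$ is \emph{free} if it is injective and $(A\otimes1)\delta(A)$ has dense span. With the conventions of \cite{CPinv}, the join is
\[
A\join H:=\{f\in C([0,1],A\otimes H): f(0)\in\delta(A),\ f(1)\in\bC\otimes H\},
\]
on which $H$ coacts by $\id\otimes\Delta$. We say that \emph{Type 2 fails for $H$} if some free coaction admits an equivariant morphism $H\to A\join H$, and that it \emph{holds} otherwise. For $H=H_r$ or $H_u$ and any $B$, the coaction $\id\otimes\Delta$ on $B\otimes H$ is free.

The \emph{convolution} of morphisms $\phi:\cP\to B$ and $\psi:\cP\to D$ is
\[
\phi*\psi:=(\phi\otimes\psi)\Delta:\cP\to B\otimes D.
\]
It is associative, has unit $\eps$, and sends paths to paths. We need the following form of Fell's absorption principle.

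\begin{lemma}\label{le.fell}
If $\sigma$ is a representation of $\cP$, then $\lambda*\sigma$ and $\sigma*\lambda$ are unitarily equivalent to multiples of $\lambda$. For $\lambda*\sigma$, the unitary may be chosen to commute with $1\otimes\sigma(\cP)'$. Consequently, if $\iota$ is an injective morphism on $H_r$ and $\phi$ is any morphism on $\cP$, then $\iota*\phi$ and $\phi*\iota$ extend to injective morphisms on $H_r$.
\end{lemma}
\begin{proof}
In Sweedler notation, set $W(y\otimes\xi)=y_{(1)}\otimes\sigma(y_{(2)})\xi$ for $y\in\cP\subset L^2(h)$. Invariance of $h$ makes $W$ isometric, and it is onto because $\Delta(\cP)(1\otimes\cP)$ spans the algebraic tensor square of $\cP$. It commutes with $1\otimes\sigma(\cP)'$ and satisfies $W(\lambda(y)\otimes1)W^*=(\lambda*\sigma)(y)$. The other side is symmetric. The last claim follows since minimal tensor norms can be computed in any faithful representations.
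\end{proof}

Every separable exact $C^*$-algebra embeds unitally into the Cuntz algebra $\cO_2$ \cite{KP}. Below is the part of the Kirchberg-Phillips classification that we use, in the form given by Gabe. An algebra $D$ is \emph{$\cO_\infty$-stable} if $D\cong\cO_\infty\otimes D$.

\begin{theorem}[{\cite[Theorems A and B]{GabeO}}]\label{thm.KP}
Let $C$ be separable and exact, and let $D$ be $\cO_\infty$-stable.
\begin{enumerate}
\item Each class in $KK_{\mathrm{nuc}}(C,D)$ which sends $[1_C]$ to $[1_D]$ is represented by a full nuclear morphism.
\item If two full nuclear morphisms $\phi,\psi:C\to D$ have the same class, then there is a continuous path of unitaries $(u_t)_{t\geq0}$ in $D$ such that $\Ad(u_t)\phi\to\psi$ pointwise. In particular, $\psi\sim\Ad(u_0)\phi$.
\end{enumerate}
If $C$ is nuclear, then $KK_{\mathrm{nuc}}(C,D)=KK(C,D)$.
\end{theorem}

For $\cO_\infty$-stable $D$, the natural map $\pi_0(U(D))\to K_1(D)$ is bijective. Indeed, this holds for all $\mathcal Z$-stable algebras by a theorem of Jiang (see \cite{Hua}). Since $\cO_2$ is $\cO_\infty$-stable and $KK$-equivalent to $0$, we obtain the following.

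\begin{corollary}\label{cor.O2}
If $C$ is separable and exact and $D$ is arbitrary, then any two full nuclear morphisms $C\to\cO_2\otimes D$ are homotopic.
\end{corollary}

The other external ingredient concerns ideals.

\begin{theorem}[{Gabe, \cite[Theorem A]{GabeAF}}]\label{thm.gabe}
A separable exact, possibly nonunital $C^*$-algebra $I$ embeds into $C_0((0,1],\cO_2)$ if and only if $\Prim(I)$ has no nonempty compact open subset.
\end{theorem}

As is also shown in \cite{GabeAF}, these conditions hold exactly when $I$ is \emph{connective} in the sense of \cite{DPconn}. An amenable discrete group is called connective if its augmentation ideal is.

\section{Type 2 and Stable Homotopy}\label{se.homotopy}

We first remove the join from the problem. For classical groups, the next lemma is \cite[Lemma 2.2]{CPjoin}; see also \cite[Theorem 2.2]{DHN}.

\begin{lemma}\label{le.join}
Let $\delta$ be a free coaction of $H$ on $A$. If there is an equivariant morphism $H\to A\join H$, then some equivariant morphism $\psi:\cP\to A$ satisfies $\psi\sim\eps$. The converse holds if $H=H_r$ or $H=H_u$.
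\end{lemma}
\begin{proof}
View the given morphism as a path of equivariant morphisms $\phi_t:H\to A\otimes H$. For a unitary corepresentation $u\in M_n\otimes\cP$, put
\[
V_t:=(\id\otimes\phi_t)(u)\,u_{13}^*\in M_n\otimes A\otimes H.
\]
Equivariance gives $(\id\otimes\id\otimes\Delta)(V_t)=V_t\otimes1$. Applying $h$ to the last leg shows that $V_t\in M_n\otimes A\otimes1$. Hence $\phi_t$ maps $\cP$ into the algebraic tensor product of $A$ and $\cP$. The morphisms $\theta_t:=(\id\otimes\eps)\phi_t:\cP\to A$ satisfy $\phi_t=\theta_t*\id$, and they form a path because $(\id\otimes\theta_t)(u)\otimes1=V_t$.

The boundary condition at $1$ makes $\theta_1$ a character. At $0$ we have $\phi_0=\delta\psi$ for a morphism $\psi:H\to A$, and
\[
(\delta\otimes\id)\delta\psi=(\id\otimes\Delta)\phi_0=(\delta\otimes\id)(\psi\otimes\id)\Delta.
\]
Since $\delta\otimes\id$ is injective, $\psi$ is equivariant. Thus $\phi_0=\psi*\id$ and $\theta_0=\psi$. The character $\theta_1S$ is the convolution inverse of $\theta_1$, so the path $(\theta_1S)*\theta_t$ begins at an equivariant morphism and ends at $\eps$.

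Conversely, let $\theta_t$ connect an equivariant $\psi$ to $\eps$. Each $\theta_t*\id:\cP\to A\otimes H$ is equivariant and extends to $H$, by universality or by Lemma \ref{le.fell}. These extensions form a path from $\delta\psi$ to $1\otimes\id$, which is an equivariant morphism into the join.
\end{proof}

\begin{definition}
Morphisms $\phi,\psi:\cP\to D$ are \emph{stably homotopic}, written $\phi\simeq\psi$, if $1\otimes\phi\sim1\otimes\psi$ as morphisms into $B\otimes D$ for some $C^*$-algebra $B$.
\end{definition}

Tensoring the auxiliary algebras together shows that this is an equivalence relation. It is preserved by convolution and by composition with morphisms $D\to D'$. It is also unchanged if $D$ is enlarged by a further tensor factor.

\begin{proposition}\label{pr.stable}
The following are equivalent for a nontrivial compact quantum group.
\begin{enumerate}
\item[(a)] Type 2 fails for some completion $H$ of $\cP$.
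\item[(b)] The morphism $\lambda:\cP\to H_r$ is stably homotopic to $\eps$.
\item[(c)] Every morphism $\phi:\cP\to D$ is stably homotopic to $\eps$.
\item[(d)] Type 2 fails for both $H_r$ and $H_u$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a), and let $\theta_t:\cP\to A$ connect an equivariant $\psi$ to $\eps$. In $A\otimes H_r$, the path $\theta_t*\lambda$ connects $\psi*\lambda$ to $1\otimes\lambda$, and the path $(\id\otimes\lambda)\delta\theta_t$ connects $\psi*\lambda$ to $\eps$. This proves (b).

Assume (b). By Lemma \ref{le.fell}, $\lambda*\phi=\alpha\lambda$ for a morphism $\alpha:H_r\to H_r\otimes D$. Therefore
\[
1\otimes\phi=\eps*\phi\simeq\lambda*\phi=\alpha\lambda\simeq\alpha\eps=\eps,
\]
which proves (c). For (d), apply (c) to the inclusion $\cP\to H$, where $H=H_r$ or $H_u$, and use Lemma \ref{le.join} with $A=B\otimes H$ and $\psi=1\otimes\id$. Clearly (d) implies (a).
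\end{proof}

The homotopy in (b) must take place in $B\otimes H_r$, which is a stronger demand than a homotopy of Hilbert space representations. Fell absorption does not directly bridge this gap, because the unitary $W$ need not belong to the minimal tensor product. The next lemma provides a replacement for $W$.

\begin{lemma}\label{le.absorb}
Suppose $H_r$ is separable and $\iota:H_r\to\cO_2$ is an injective morphism. For every morphism $\phi:\cP\to D$, we have $\iota*\phi\sim\iota\otimes1$ as morphisms $H_r\to\cO_2\otimes D$.
\end{lemma}
\begin{proof}
The algebra $H_r$ is exact, and $\iota\otimes1=\iota*\eps$. By Corollary \ref{cor.O2}, it suffices to prove that $\iota*\phi$ is full and nuclear for every $\phi$.

Since $\cO_2$ is simple and nuclear, each proper closed ideal of $\cO_2\otimes D$ is the kernel of $\id\otimes q$ for a quotient morphism $q$ of $D$. The composition $(\id\otimes q)(\iota*\phi)=\iota*(q\phi)$ is injective by Lemma \ref{le.fell}. Thus $\iota*\phi$ is full.

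For nuclearity we use \cite[Corollary 3.8.8]{BO}, by which it is enough to show that, for each $C^*$-algebra $E$, the map
\[
a\otimes e\mapsto(\iota*\phi)(a)\otimes e\in(\cO_2\otimes D)\otimes_{\max}E=\cO_2\otimes(D\otimes_{\max}E)
\]
is continuous for the minimal norm on its domain. Represent $D\otimes_{\max}E$ faithfully on a Hilbert space. This gives commuting representations $\sigma$ of $\cP$ (through $\phi$) and $\tau$ of $E$. Identifying $\iota(H_r)$ with $\lambda(H_r)$, our map becomes
\[
a\otimes e\mapsto(\lambda*\sigma)(a)\,(1\otimes\tau(e))=W(\lambda(a)\otimes\tau(e))W^*,
\]
where $W$ is the unitary of Lemma \ref{le.fell}. The right side is continuous for the minimal norm.
\end{proof}

\begin{theorem}\label{thm.exact}
Let $H$ be a nontrivial compact quantum group. If Type 2 fails for $H$, then a multiple of $\lambda$ is connected to $\eps$ by a path of representations $\pi_t:\cP\to B(\cH)$. Conversely, if such a path exists and $H_r$ is separable and exact, then Type 2 fails for $H_r$ and $H_u$.
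\end{theorem}
\begin{proof}
The first claim follows from Proposition \ref{pr.stable}(b) upon representing $B$ on a Hilbert space.

For the converse, let $\pi_0=\eps$ and let $\pi_1$ be a multiple of $\lambda$. The path takes values in a separable $C^*$-algebra, which we represent faithfully on $\ell^2$ with infinite multiplicity. Now $\pi_1:H_r\to B(\ell^2)$ is injective and its range contains no nonzero compact operator, so it is full. It is nuclear because $H_r$ is exact. Choose an injective morphism $\iota:H_r\to\cO_2$. By Corollary \ref{cor.O2},
\[
\iota\otimes1\sim1\otimes\pi_1\sim\eps\qquad\text{in }\cO_2\otimes B(\ell^2),
\]
so $\iota\simeq\eps$. Using Lemma \ref{le.absorb}, we find that in $\cO_2\otimes H_r$,
\[
1\otimes\lambda=\eps*\lambda\simeq\iota*\lambda\sim\iota\otimes1\simeq\eps.
\]
Proposition \ref{pr.stable} completes the proof.
\end{proof}

\section{Type 2 and Connectedness}\label{se.connected}

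A compact group is disconnected exactly when it has a proper open subgroup. The quantum notion suited to our problem is expressed through the norms of representations.

\begin{definition}
A closed quantum subgroup, given by a Hopf $*$-ideal $\cJ\subset\cP$, is \emph{isolated} if there is a finite set $F\subset\cJ$ with the following property: every representation $\sigma$ of $\cP$ such that $\|\sigma(y)\|<1$ for all $y\in F$ annihilates $\cJ$.
\end{definition}

\begin{example}
A closed subgroup $K$ of a compact group $G$ is isolated if and only if it is open. Indeed, if $K$ is open, we may let $F$ consist of the indicator function of $G\setminus K$. If $K$ is isolated, it contains the neighborhood of the identity on which $|y|<1$ for all $y\in F$.

For $0<q<1$, the circle subgroup of $SU_q(2)$ is isolated. Its ideal is generated by the off-diagonal generator $\gamma$ and its adjoint, and $\gamma$ has norm $0$ or $1$ in each irreducible representation. The proof of \cite[Theorem 2.10]{CPjoin} amounts to showing that the quotient map $\bZ^n\rtimes\bZ\to\bZ$ defines an isolated subgroup when the automorphism is hyperbolic.
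\end{example}

\begin{proposition}\label{pr.obstruction}
If there is a proper isolated quantum subgroup, then Type 2 holds for every completion of $\cP$.
\end{proposition}
\begin{proof}
Otherwise, Theorem \ref{thm.exact} gives a path $\pi_t$ from $\eps$ to a multiple of $\lambda$. The set $\{t:\pi_t(\cJ)=0\}$ is closed and contains $0$. It is open because the subgroup is isolated. Hence $\lambda(\cJ)=0$, so $\cJ=0$.
\end{proof}

The following consequence extends \cite[Theorem 2.7]{CPjoin}, which concerns finite-dimensional Hopf subalgebras.

\begin{corollary}\label{cor.characters}
Suppose $\cP$ contains a finitely generated Hopf $*$-subalgebra $\cP'\neq\bC$ with only finitely many characters. Then Type 2 holds for every completion of $\cP$. In particular, it holds for all completions of $\bC\Gamma$ if $\Gamma$ has a nontrivial finitely generated subgroup with finite abelianization.
\end{corollary}
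\begin{proof}
Let $\mathfrak m=\cP'\cap\ker\eps$. The abelianization of $\cP'$ is the algebra of functions on the finite group of characters, so $\mathfrak m=\mathfrak m^2$. Choose generators $y_1,\ldots,y_n$ of the nonunital algebra $\mathfrak m$. Each is a linear combination of monomials of degree at least two in these generators. Thus there is a constant $c\geq1$ such that, for every representation $\sigma$, the number $r=\max_i\|\sigma(y_i)\|$ satisfies $r\leq cr^2$ whenever $r\leq1$. If $r<1/c$, then $r=0$. The nonzero Hopf $*$-ideal generated by $\mathfrak m$ therefore defines an isolated subgroup, with $F=\{cy_1,\ldots,cy_n\}$.
\end{proof}

We now show that in the coamenable case there is no other obstruction.

\begin{theorem}\label{thm.main}
Let $H$ be a nontrivial, separable, coamenable compact quantum group, and let $I=\ker(\eps:H\to\bC)$. The following are equivalent.
\begin{enumerate}
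\item[(a)] Type 2 fails for $H$.
\item[(b)] There is no proper isolated quantum subgroup.
\item[(c)] $\Prim(I)$ has no nonempty compact open subset; that is, $I$ is connective.
\item[(d)] The morphism $1\otimes\id:H\to\cO_2\otimes H$ is homotopic to $\eps$.
\end{enumerate}
In this case, $A=\cO_2\otimes H$ with $\delta=\id\otimes\Delta$ is a separable nuclear counterexample.
\end{theorem}
\begin{proof}
Proposition \ref{pr.obstruction} gives (a) $\Rightarrow$ (b). Lemma \ref{le.join} gives (d) $\Rightarrow$ (a) and the final sentence.

\smallskip
\noindent\textbf{(b) $\Rightarrow$ (c).} Suppose $J\subseteq I$ is a nonzero closed ideal with $\Prim(J)$ compact. We construct a proper isolated subgroup as the stabilizer of the closed set $\Prim(H/J)$.

The open sets $\{Q\in\Prim(J):\|b+Q\|>1\}$, for positive $b\in J$, cover $\Prim(J)$. Adding the elements from a finite subcover gives $a\in J$ such that every representation $\pi$ of $H$ satisfies
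\begin{equation}\label{eq.gap}
\pi(J)=0\qquad\text{or}\qquad\|\pi(a)\|\geq1.
\end{equation}
Fix a representation $\rho$ of $H$ with kernel $J$. Call a representation $\sigma$ \emph{admissible} if $(\sigma*\rho)(J)=0$. We repeatedly use that the kernel of a convolution can only grow when the kernel of either factor grows. Direct sums of admissible representations are admissible, so there is an admissible $\sigma_0$ with a smallest kernel $L$. A representation is admissible if and only if it annihilates $L$. In particular, $\eps(L)=0$.

Since $\sigma_0*\rho$ and $\eps$ both annihilate $J=\ker\rho$, we have
\[
\ker(\sigma_0*\sigma_0*\rho)\supseteq\ker(\sigma_0*\rho)\supseteq J,
\qquad
L=\ker(\sigma_0*\eps)\supseteq\ker(\sigma_0*\rho)\supseteq J.
\]
The first chain says that $\sigma_0*\sigma_0$ is admissible, so $\Delta$ descends to $H/L$. The cancellation properties pass to quotients. Hence $H/L$ is a closed quantum subgroup, with Hopf $*$-ideal $\cJ=L\cap\cP$. This subgroup is coamenable, so its completions $H/\overline{\cJ}$ and $H/L$ coincide, and $\cJ$ is dense in $L$. The second chain shows that $L\neq0$, so the subgroup is proper.

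The element $z=(\id\otimes\rho)\Delta(a)\in H\otimes\rho(H)$ is annihilated by $\sigma_0\otimes\id$. Since $\rho(H)$ is nuclear, $z\in L\otimes\rho(H)$. We may therefore choose finitely many $y_i\in\cJ$ and $b_i\in\rho(H)$ with
\[
\Big\|z-\sum_iy_i\otimes b_i\Big\|<\frac12,\qquad\sum_i\|b_i\|\leq\frac12.
\]
If $\|\sigma(y_i)\|<1$ for all $i$, then $\|(\sigma*\rho)(a)\|=\|(\sigma\otimes\id)(z)\|<1$. By \eqref{eq.gap}, $\sigma$ is admissible, and so it annihilates $\cJ$. The subgroup is thus isolated.

\smallskip
\noindent\textbf{(c) $\Rightarrow$ (d).} By Theorem \ref{thm.gabe}, $I$ embeds into $C_0((0,1],\cO_2)$. After adjoining units, this gives a path of morphisms $\pi'_s:H\to\cO_2$ such that $\pi_0'=\eps$ and $\bigoplus_s\pi_s'$ is injective. Choose an injective morphism $j:C([0,1],\cO_2)\to\cO_2$, and set
\[
\pi_t(y):=j\big(s\mapsto\pi'_{st}(y)\big).
\]
By uniform continuity, this is a path with
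\begin{equation}\label{eq.path}
\pi_t:H\to\cO_2,\qquad\pi_0=\eps,\qquad\pi_1\text{ injective}.
\end{equation}
Lemma \ref{le.absorb} now gives, in $\cO_2\otimes H$,
\[
1\otimes\id=\pi_0*\id\sim\pi_1*\id\sim\pi_1\otimes1\sim\pi_0\otimes1=\eps.\qedhere
\]
\end{proof}

\begin{example}
For a nontrivial countable amenable group $\Gamma$, Type 2 fails for $C^*(\Gamma)$ if and only if $\Gamma$ is connective. It therefore fails for torsion-free nilpotent groups by \cite{DPnil}. It fails for a Bieberbach group exactly when the group is poly-$\bZ$, by \cite[Theorem 1.2]{DW}.
\end{example}

For classical groups, we can dispense with separability.

\begin{theorem}\label{thm.classical}
Let $G$ be a nontrivial compact Hausdorff group. Then Type 2 holds for $C(G)$ if and only if $G$ is disconnected.
\end{theorem}
\begin{proof}
A disconnected $G$ has a proper open subgroup, so Proposition \ref{pr.obstruction} applies; this direction is also \cite[Theorem 2.7]{CPjoin}. If $G$ is connected and metrizable, then Type 2 fails by Theorem \ref{thm.main}. It then fails for arbitrary products of such groups, by \cite[Lemma 2.4]{CPjoin}.

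Let $G$ be any connected compact group. By \cite[Theorem 9.24]{HM}, $G$ is a quotient of $Z\times\prod_jS_j$ by a totally disconnected subgroup, where $Z$ is compact, connected and abelian, and the $S_j$ are connected simple Lie groups. The torsion-free group $\widehat Z$ embeds into $\widehat Z\otimes\bQ$ with torsion cokernel. Thus $Z$ is a quotient of a power of the solenoid $\widehat\bQ$ by a totally disconnected subgroup. Altogether, $G=\widetilde G/N$, where $\widetilde G$ is a product of connected metrizable compact groups and $N$ is totally disconnected, hence central.

We claim that for some $B$, the morphism $1\otimes\id:C(G)\to B\otimes C(G)$ extends to $C(\widetilde G)$. This suffices: the extension is stably homotopic to $\eps$ by Proposition \ref{pr.stable} for $\widetilde G$, and restricting the homotopy verifies Proposition \ref{pr.stable}(b) for $G$.

First consider a finite covering $Y\to X$ of compact spaces. Then $C(Y)$ is a finitely generated projective Hilbert $C(X)$-module. Multiplication gives a $C(X)$-linear morphism $C(Y)\to pM_k(C(X))p$, where $p$ is a nowhere vanishing projection. In $\cO_2\otimes M_k(C(X))$, the projections $1\otimes p$ and $1\otimes e_{11}$ are full, properly infinite, and trivial in $K_0$. They are therefore equivalent \cite{Cuntz}. Conjugating by a partial isometry, we obtain a morphism
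\begin{equation}\label{eq.cover}
C(Y)\to\cO_2\otimes C(X)\qquad\text{which extends }1\otimes\id_{C(X)}.
\end{equation}

Now enumerate the open subgroups of $N$ as $(U_\beta)_{\beta<\kappa}$, and put $G_\alpha=\widetilde G/(N\cap\bigcap_{\beta<\alpha}U_\beta)$. Then $G_0=G$, $G_\kappa=\widetilde G$, and each $G_{\alpha+1}\to G_\alpha$ is a finite covering. We construct compatible morphisms $\Phi_\alpha:C(G_\alpha)\to B_\alpha\otimes C(G)$, beginning with $B_0=\bC$ and $\Phi_0=\id$. At a successor, set $B_{\alpha+1}=\cO_2\otimes B_\alpha$ and compose \eqref{eq.cover} with $\id\otimes\Phi_\alpha$. At a limit ordinal, $C(G_\alpha)$ is the inductive limit of the preceding algebras, and we take inductive limits. The morphism $\Phi_\kappa$ proves the claim.
\end{proof}

Next we ask which coactions are counterexamples. Connectivity is known to make $KK$-theory computable by homotopy classes of \emph{asymptotic} morphisms \cite{DPnil,GabeAF}. For $\cO_\infty$-stable codomains, convolution lets us use actual morphisms.

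\begin{theorem}\label{thm.KK}
Let $H$ satisfy the conditions of Theorem \ref{thm.main}, and let $D$ be separable and $\cO_\infty$-stable. Then $\phi\mapsto[\phi|_I]$ is a bijection from the set of homotopy classes of morphisms $H\to D$ onto $KK(I,D)$.
\end{theorem}
\begin{proof}
By split exactness, $KK(H,D)=KK(I,D)\oplus K_0(D)$, and the class of a morphism has second component $[1_D]$. Surjectivity follows from Theorem \ref{thm.KP}(1).

Suppose $[\phi]=[\psi]$ in $KK(H,D)$. The embedding $1\otimes\id:\cO_\infty\to\cO_\infty\otimes\cO_\infty$ is homotopic to an isomorphism, by Theorem \ref{thm.KP}(2). The same is then true of $1\otimes\id:D\to\cO_\infty\otimes D$, so it is enough to show that $1\otimes\phi\sim1\otimes\psi$.

Choose a nonzero projection $e\in\cO_\infty$ with trivial $K_0$-class and a unital copy of $\cO_2$ in $e\cO_\infty e$. With $\pi_t$ as in \eqref{eq.path}, we have
\[
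1\otimes\phi=(1-e)\otimes\phi+\pi_0*\phi\ \sim\ \Phi:=(1-e)\otimes\phi+\pi_1*\phi.
\]
The proof of Lemma \ref{le.absorb} shows that $\pi_1*\phi$ is full in $\cO_2\otimes D$. Since $e\otimes1$ is a full projection, $\Phi$ is full. Define $\Psi$ from $\psi$ in the same way. By Theorem \ref{thm.KP}(2), $\Psi\sim\Ad(u)\Phi$ for a unitary $u\in\cO_\infty\otimes D$.

It remains to remove $u$. By Lemma \ref{le.absorb} and \eqref{eq.path},
\[
\Phi\sim\Phi':=(1-e)\otimes\phi+\eps(\cdot)\,e\otimes1.
\]
The corner $e\cO_\infty e\otimes D$ is full and $\cO_\infty$-stable. It therefore contains a unitary $w$ such that $v=(1-e)\otimes1+w$ has the same $K_1$-class as $u$. Then $u$ and $v$ are connected by a path of unitaries, and $v$ commutes with the range of $\Phi'$. Hence
\[
\Psi\sim\Ad(u)\Phi\sim\Ad(v)\Phi'=\Phi'\sim\Phi.\qedhere
\]
\end{proof}

Combining this with Lemma \ref{le.join} gives the following.

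\begin{corollary}
Let $H$ satisfy the conditions of Theorem \ref{thm.main}, and let $\delta$ be any free coaction of $H$ on a separable $\cO_\infty$-stable algebra $A$. There is an equivariant morphism $H\to A\join H$ if and only if there is an equivariant morphism $\psi:H\to A$ with $[\psi|_I]=0$ in $KK(I,A)$.
\end{corollary}

\section{Type 2 and Nonamenability}\label{se.nonamenable}

Countable linear groups are exact \cite{GHW}, so Theorem \ref{thm.exact} applies to them. Its criterion clearly passes to subgroups, which gives many nonamenable counterexamples.

\begin{example}
Let $\Gamma$ be a right-angled Artin group with standard generators $v_1,\ldots,v_n$. In $\cO_2\otimes C(\bS^1)$, choose a path of unitaries from $1$ to $1\otimes z$. For each $i$, substitute $v_i$ for $z$ and use the $i$th copy of $\cO_2$ in $\cO_2^{\otimes n}\otimes C^*(\Gamma)$. The resulting unitaries satisfy the relations of $\Gamma$ at all times, so Type 2 fails for $C^*(\Gamma)$. Since $\Gamma$ is linear, Theorem \ref{thm.exact} shows that Type 2 fails for the full and reduced algebras of every nontrivial subgroup of $\Gamma$.
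\end{example}

However, the absence of isolated subgroups no longer guarantees a counterexample. Fix $n=21$ and $R=\bZ[x]$, and let $e_{ij}(p)$, for $i\neq j$ and $p\in R$, denote the elementary matrices in $SL_n(R)$. For the rest of the section, set
\[
\Gamma:=\langle e_{ij}(x):i\neq j\rangle,\qquad\Gamma_k:=\{g\in\Gamma:g\equiv1\bmod x^k\}.
\]
The relation
\begin{equation}\label{eq.steinberg}
[e_{ij}(p),e_{jl}(q)]=e_{il}(pq)\qquad(i,j,l\text{ distinct})
\end{equation}
shows that $\Gamma$ contains $e_{ij}(p)$ for every $p\in xR$. Groups of this kind were studied by Ozawa \cite{Ozawa} as near misses for property (T).

We will show that a path of representations needs infinitely many steps of a fixed size to reach $\lambda$. Define the \emph{level} of a unitary representation $\pi$ of $\Gamma$ by
\[
\ell(\pi):=\sup\{m\geq1:\pi(e_{ij}(x^m))\neq1\text{ for some }i\neq j\},
\]
with $\sup\varnothing=0$. By \eqref{eq.steinberg}, $\ell(\pi)<k$ if and only if $\pi(e_{ij}(x^k))=1$ for all $i\neq j$.

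\begin{lemma}\label{le.level}
Let $\pi$ be a unitary representation of $\Gamma$, and let $k\geq1$.
\begin{enumerate}
\item If $\ell(\pi)<k$, then $\pi(\Gamma)$ is nilpotent.
\item If $\|\pi(e_{ij}(x^k))-1\|<1$ for all $i\neq j$, then $\ell(\pi)\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For an ideal $\mathfrak a\subseteq R$, let $F_n(\mathfrak a)$ be generated by the $e_{ij}(p)$ with $p\in\mathfrak a$, and let $E_n(\mathfrak a)$ be its normal closure in $E_n(R)$. A theorem of Tits gives $E_n(\mathfrak a^2)\subseteq F_n(\mathfrak a)$ \cite[Theorem 3]{Nica}. The standard commutator formula says that a commutator of an element of $E_n(R)$ with a matrix congruent to $1$ modulo $\mathfrak a$ lies in $E_n(\mathfrak a)$ \cite{Vaserstein}. Hence
\[
[\Gamma,\Gamma_{2k}]\subseteq E_n(x^{2k}R)\subseteq F_n(x^kR)\subseteq\ker\pi.
\]
The $2k$th term of the lower central series of $\Gamma$ lies in $\Gamma_{2k}$, so the next term lies in $\ker\pi$.

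(2) For distinct $i,j,l$, put $u=\pi(e_{ij}(x))$ and $v=\pi(e_{jl}(x^k))$. Their commutator $\pi(e_{il}(x^{k+1}))$ commutes with both, so it acts as a scalar $\zeta$ in each irreducible representation of $C^*(u,v)$. There the spectrum of $v$ is invariant under rotation by $\zeta$. It also lies in an arc shorter than a semicircle, so $\zeta=1$.
\end{proof}

Let $\Lambda\subset\Gamma$ be generated by the $e_{ab}(x^r)$ with $a<n$, $b\neq a$ and $r\geq1$, and fix $\eta=10^{-3}$. The next lemma is a relative property (T) statement for an infinite subset of $\Lambda$. The use of spectral measures follows Burger and Shalom (see \cite{Shalom}).

\begin{lemma}\label{le.T}
There is a finite set $T_0\subset\Lambda$ with the following property. If $\omega$ is a unitary representation of $\Lambda$ and $\xi$ is a unit vector with $\|\omega(g)\xi-\xi\|\leq\eta$ for all $g\in T_0$, then
\[
\operatorname{Re}\langle\omega(e_{an}(x^j))\xi,\xi\rangle\geq\tfrac12\qquad\text{for all }a<n\text{ and }j\geq1.
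\]
\end{lemma}
\begin{proof}
The elements $e_{an}(x^j)$ freely generate an abelian normal subgroup of $\Lambda$. Its characters are arrays $\chi=(\chi_{a,j})$ with entries in $\bR/\bZ$, having $20$ rows and infinitely many columns. Let $\mu$ be the spectral measure of $\xi$ on this space. For $a<n$ and $k=(k_b)\in\{-1,0,1\}^{19}$, indexed by the $b<n$ with $b\neq a$, put $g_{a,k}=\prod_be_{ab}(k_bx)$. Composing $\chi$ with conjugation by $g_{a,k}$ fixes row $a$ and acts on the other rows by
\[
\chi_{b,j}\mapsto\chi_{b,j}+k_b\chi_{a,j+1}.
\]
Let $T_0$ consist of all $g_{a,k}$ and all $e_{an}(x)$. Each $g_{a,k}$ changes the measure of a Borel set by at most $2\eta$.

Call an element of $\bR/\bZ$ \emph{small} if it is within $1/8$ of $0$, and \emph{large} otherwise. If $w$, $w+y$ and $w-y$ are all small, then so is $y$. Let $X_a$ be the set of arrays for which, for some $j\geq2$, the entry $\chi_{a,j}$ is large and all entries in columns before $j$ are small. If a translate of $\chi$ by $g_{a,k}$ lies in $X_a$, then $j$ is determined by row $a$ of $\chi$, and $\chi_{b,j-1}+k_b\chi_{a,j}$ is small for every $b\neq a$. This excludes at least one value of each $k_b$. So, for each $\chi$, at most $2^{19}$ of the $3^{19}$ choices of $k$ move $\chi$ into $X_a$. Integrating gives
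\[
\mu(X_a)\leq(2/3)^{19}+2\eta.
\]
Also, the set on which $\chi_{a,1}$ is large has measure at most $\eta^2/|e^{i\pi/4}-1|^2\leq2\eta^2$.

An array with a large entry either has one in its first column or lies in some $X_a$. Such arrays therefore have total measure at most $20((2/3)^{19}+2\eta+2\eta^2)<1/10$. The real part in the statement is then at least $\frac9{10}\cos\frac\pi4-\frac1{10}>\frac12$.
\end{proof}

Let $T\subset\Gamma$ be the union of the conjugates of $T_0$ by permutation matrices.

\begin{lemma}\label{le.step}
Suppose $\pi$ and $\pi'$ are representations of $\Gamma$ of finite level on the same Hilbert space, with $\|\pi(g)-\pi'(g)\|\leq\eta/2$ for all $g\in T$. Then $\ell(\pi')\leq\ell(\pi)+1$.
\end{lemma}
\begin{proof}
Suppose that $m:=\ell(\pi')\geq\ell(\pi)+2$. After permuting indices, we may assume that $\pi'(z)\neq1$ for $z=e_{1n}(x^m)$. By \eqref{eq.steinberg} and the choice of $m$, the element $\pi'(z)$ is central in $\pi'(\Lambda)$. Choose an irreducible representation $\sigma$ of $\Lambda$, weakly contained in $\pi'|_\Lambda$, in which $z$ acts as a scalar $\zeta\neq1$.

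By Lemma \ref{le.level}(1), $\sigma$ factors through an amenable group, so $\sigma\otimes\overline\sigma$ has almost invariant vectors \cite{Bekka}. Hence so does $\pi'|_\Lambda\otimes\overline\sigma$. Let $(\xi_r)$ be an almost invariant sequence of unit vectors for the latter representation. Put
\[
Y=1\otimes\overline\sigma(e_{2n}(x^{m-1})),\qquad U=(\pi'\otimes\overline\sigma)(e_{12}(x)).
\]
By \eqref{eq.steinberg}, $UYU^*=\overline\zeta Y$. Since $\|U\xi_r-\xi_r\|\to0$, it follows that $\langle Y\xi_r,\xi_r\rangle\to0$.

On the other hand, for large $r$ the vector $\xi_r$ meets the hypothesis of Lemma \ref{le.T} for $\omega=\pi|_\Lambda\otimes\overline\sigma$. As $m-1>\ell(\pi)$, we have $\omega(e_{2n}(x^{m-1}))=Y$. Thus $\operatorname{Re}\langle Y\xi_r,\xi_r\rangle\geq1/2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm.sharp}
The dual of the finitely generated linear group $\Gamma$ has no proper isolated quantum subgroup. Nevertheless, Type 2 holds for every completion of $\bC\Gamma$.
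\end{theorem}
\begin{proof}
A nonzero Hopf $*$-ideal $\cJ\subset\bC\Gamma$ is generated by $\{g-1:g\in N\}$ for a nontrivial normal subgroup $N$. Let $k$ be maximal with $N\subseteq\Gamma_k$. The coefficient of $x^k$ in a suitable matrix entry is a $\Gamma$-invariant homomorphism $c:\Gamma_k\to\bZ$ which is nonzero on $N$. Let $\sigma_s$ be induced from the character $e^{isc}$ of $\Gamma_k$. Each $g\in N$ acts in $\sigma_s$ as the scalar $e^{isc(g)}$. Hence $\|\sigma_s(y)\|\to0$ as $s\to0$ for every $y\in\cJ$, while $\sigma_s(\cJ)\neq0$ for small $s\neq0$. The corresponding subgroup is not isolated.

Now let $\pi_t$ be a path of representations with $\pi_0$ trivial. Partition $[0,1]$ into finitely many intervals $[t_i,t_{i+1}]$, on each of which $\|\pi_t(g)-\pi_{t_i}(g)\|\leq\eta/2$ for all $g\in T$. Suppose $\ell(\pi_{t_i})$ is finite. By Lemma \ref{le.step},
\[
\{t\in[t_i,t_{i+1}]:\ell(\pi_t)<\infty\}=\{t\in[t_i,t_{i+1}]:\ell(\pi_t)\leq\ell(\pi_{t_i})+1\}.
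\]
The left side is open by Lemma \ref{le.level}(2), and the right side is closed. Both therefore equal the whole interval. By induction, $\pi_1$ has finite level, so it is not a multiple of $\lambda$. Theorem \ref{thm.exact} shows that Type 2 holds.
\end{proof}

Outside the separable exact setting, we have only the necessary condition of Theorem \ref{thm.exact} and the reformulation in Proposition \ref{pr.stable}. Moreover, the criterion of Theorem \ref{thm.exact} can be hard to check for noncoamenable examples.

\begin{question}
Does the converse in Theorem \ref{thm.exact} hold without exactness? Does Type 2 fail for the free orthogonal quantum groups $O_N^+$, $N\geq3$?
\end{question}

\end{document}
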